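\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Mean free path in slab turbulence]{Scattering through $90^\circ$ and the Mean Free Path of Charged Particles in Slab Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

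\begin{abstract}
We prove that a charged particle in a static Gaussian slab magnetic field with a dissipation range has a finite mean free path along the mean field, although quasilinear theory predicts an infinite one. At every amplitude the transport is at most diffusive. For fluctuations of small amplitude $\ep$ whose spectrum decays like $|k|^{-q}$, $q>3$, the mean free path is $\ep^{-q+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

The quasilinear theory of cosmic ray transport \cite{Jo}, \cite{HW}, \cite{Ea} asserts that the pitch-angle cosine $\mu$ of a charged particle in a weakly turbulent magnetic field diffuses, and that the mean free path along the mean field is
\begin{equation}\label{ql}
\lambda_{QL}=\frac38\int_{-1}^1\frac{(1-\mu^2)^2}{D(\mu)}\,d\mu,\qquad
D(\mu)=\ep^2\,\frac{1-\mu^2}{2|\mu|}\,g\Big(\frac1\mu\Big).
\end{equation}
Here the fluctuations are static, transverse, and vary only along the mean field. This is the slab model. Their relative amplitude is $\ep$, their spectrum is $g$, and lengths are measured in gyroradii. If $g(k)=O(k^{-2})$, as happens in a dissipation range, the integral diverges at $\mu=0$. The theory then predicts that particles never pass through pitch angle $90^\circ$ and never reverse their direction. This is the $90^\circ$ problem. Simulations do show scattering at $90^\circ$ (\cite{KBJ}, \cite{QS}). In this paper we work with the exact equations of motion and prove that the mean free path is finite (Theorem~\ref{thm1}). For power-law spectra with $q>3$ we find its exponent as $\ep\to0$ (Theorem~\ref{thm2}). The consequences for the displacement of a particle are Corollaries~\ref{cor1} and~\ref{cor2}.

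Many remedies have been proposed. One can let the field depend on time \cite{Bi}. For static fields there are the nonlinear closures of \cite{Vo}, \cite{JKB}, \cite{Go}, the second-order theory of \cite{Sh}, \cite{SSTS}, and the matching of resonant scattering to magnetic mirroring in \cite{FK}; see \cite{Ya} for recent numerical work on mirroring. These arguments are not rigorous. The limit theorems for weak random forces \cite{KP} and for the dilute magnetic Lorentz gas \cite{LT}, \cite{NNS} use the fact that the particle seldom returns to distant parts of its past. Here every reversal sends it back through the same field. For random Lorentz tubes, which share this feature, recurrence was proved in \cite{CLS}. We know of no earlier proof that transport in the slab model is slower than ballistic.

We now describe the model. The field is $B(z)=(\re\beta(z),\im\beta(z),1)$ with $\beta=\ep b$, where $b$ is the complex stationary Gaussian process
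\begin{equation}\label{field}
b(z)=\int_{\IR}\int_0^1\chi\Big(\frac{z-y}{a}\Big)A(a)\,W(dy,da).
\end{equation}
The real and imaginary parts of $W$ are independent standard white noises. The function $\chi\in C_c^\infty((\frac12,1))$ is real, with $\int\chi\ne0$. The amplitude $A$ is continuous on $(0,1]$, and
\begin{equation}\label{amp}
0<A(a)\le Ca^{c}\quad\hbox{for some } c>0.
\end{equation}
Thus $b$ is continuously differentiable and its range of dependence is at most $1/2$. Each of its two components has the spectrum
\[
g(k)=\int_0^1|\hat\chi(ak)|^2a^2A(a)^2\,da,\qquad \hat\chi(k)=\int\chi(z)e^{ikz}dz .
\]
Any inertial range is allowed, and the decay beyond it may be faster than every power. In all cases $g(k)=O(|k|^{-3})$, so $\lambda_{QL}=\infty$. For the limit $\ep\to0$ we assume in addition that
\begin{equation}\label{power}
A(a)=a^{(q-3)/2}\quad\hbox{for small } a,\qquad q>3.
\end{equation}
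Then, for some $c_q>0$, the difference $g(k)-c_q|k|^{-q}$ and its derivatives decrease rapidly at infinity.

The particle obeys $\dot v=v\times B(z)$ with $|v|=1$. In terms of $w=v_1+iv_2$ and $\mu=v_3$,
\begin{equation}\label{motion}
\dot z=\mu,\qquad \dot w=-iw+i\mu\beta(z),\qquad \dot\mu=\im(\bar w\beta(z)).
\end{equation}
The expected scaling can be read off from (\ref{ql}). Resonant scattering changes a small $\mu$ by its own size over a distance $\ep^{-2}|\mu|^{4-q}$. Since $|B|=1+O(\ep^2)$, mirrors act when $|\mu|$ is of order $\ep$. Such particles carry a fraction $\ep^2$ of the flux and are renewed over a distance $\ep^{2-q}$. This suggests one reversal per length $\ep^{-q}$. The same exponent results from replacing $D$ by a plateau on $|\mu|\le\ep$, as resonance-broadening theories do (cf.\ \cite{SSTS}). So the mechanism and the predicted exponent come from the physics literature.

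Section~2 contains the theorems and their interpretation. Section~3 expresses the loss of transmitted flux in terms of pairs of trajectories. Theorem~\ref{thm1} is proved in Section~4 and Theorem~\ref{thm2} in Section~5. We add layers to a slab one at a time, as in invariant imbedding \cite{BW}. Near $90^\circ$ we replace $\mu^2$ by a corrected quantity whose conditional increments can be computed. This is a version of the perturbed test function method \cite{Ku}, which was used for power-law fields in \cite{Fa}. The correction is controlled by Kruskal's adiabatic invariant \cite{Kr}, \cite{BS}. The final mixing step is an entropy argument in the manner of Nash \cite{Na}.

\section{Main Theorems and Interpretation}

Consider a slab $0<z<L$ exposed on its left face to an isotropic population of particles. The incoming flux is uniform in $w$ on the unit disc $\ID$. Let $T(L)=T_\ep(L)$ be the probability that a particle starting at $z=0$, with $\mu>0$ and with $w$ uniform and independent of $b$, reaches $L$ before it returns to $0$. In a diffusive medium $T(L)$ is of the order of the mean free path divided by $L$. We therefore define the mean free path as the thickness that reflects half of the flux:
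\[
\lambda_\ep=\inf\{L:\ T_\ep(L)\le 1/2\}.
\]

\begin{theorem}\label{thm1}
Assume (\ref{amp}). For every $\ep>0$ there is $C_\ep<\infty$ such that
\[
T_\ep(L)\le C_\ep/L\qquad\hbox{for all } L>0.
\]
In particular $\lambda_\ep<\infty$.
\end{theorem}

\begin{remark}\label{rmk1}
Let $A\le a^{(q-3)/2}$ satisfy (\ref{amp}), with equality for $a\ge a_d$, where now $q>1$ is arbitrary. Then $C_\ep$ stays bounded as the dissipation scale $a_d$ tends to zero. This includes a Kolmogorov inertial range, $q=5/3$.
\end{remark}

In the corollaries $z(0)=0$, and $v(0)$ is uniform on the sphere and independent of $b$.

\begin{cor}\label{cor1}
Assume (\ref{amp}). For all $\ep,t,L>0$,
\[
\IP\Big\{\sup_{0\le t'\le t}|z(t')|\ge L\Big\}\le \frac{2C_\ep t}{L^2}.
\]
\end{cor}

Hence $z(t)/\sqrt t$ has bounded moments of every order less than $2$. No weak-coupling limit is involved, and the bound holds for all times.

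\begin{theorem}\label{thm2}
Assume also (\ref{power}). Let $\delta>0$ and let $\ep\to0$.
\begin{itemize}
\item[(i)] For each initial velocity with $\mu\neq0$, with probability tending to one the particle travels the distance $\ep^{-q+\delta}$ before $\mu$ vanishes. In particular $T_\ep(\ep^{-q+\delta})\to1$.
\item[(ii)] $T_\ep(\ep^{-q-\delta})\to0$.
\end{itemize}
Consequently $\lambda_\ep=\ep^{-q+o(1)}$.
\end{theorem}

\begin{cor}\label{cor2}
Under the assumptions of Theorem~\ref{thm2},
\[
\frac{\IE|z(t)|}{t}\longrightarrow
\begin{cases}
1/2,&\hbox{if } 0<t=t(\ep)\le\ep^{-q+\delta},\\
0,&\hbox{if } t=t(\ep)\ge\ep^{-q-\delta}.
\end{cases}
\]
\end{cor}

So quasilinear theory is right that no reversal occurs on its own time scale $\ep^{-2}$. Ballistic motion ends on the longer scale $\ep^{-q}$, whose exponent is set by the dissipation range. The reversals exhibited in the proof occur at rare mirrors, where $|b|^2\approx(q-2)\IE|b(0)|^2\log(1/\ep)$. Such mirrors are just far enough apart for a reflected particle to be scattered away from $90^\circ$ before it meets the next one.

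\begin{remark}
Theorem~\ref{thm1} is an upper bound. We do not prove a lower bound of order $1/L$ at fixed $\ep$, an invariance principle, or an estimate of $C_\ep$. Theorem~\ref{thm2} does not cover the non-differentiable fields with $q\le3$.
\end{remark}

\section{Formulation}

\subsection{Flux through a slab}
We write $|E|$ for the Lebesgue measure on $\ID$ or on $\cX=\ID^2$, normalized to have total mass one. Let
\[
\ID_\eta=\{w:1-|w|^2\ge\eta^2\},\qquad \cX_\eta=\ID_\eta^2 .
\]
Then $|\ID\setminus\ID_\eta|=\eta^2$.

For a fixed field the flow (\ref{motion}) preserves $dz\,dv/4\pi$. The flux through a plane of the states with $w\in E$ and a given sign of $\mu$ is $|E|/4$. Hence passage maps between planes preserve area. A slab has finite phase volume, so almost every trajectory that enters it also leaves it. The trajectories tangent to a given plane form a null set, which we ignore.

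A point $w\in\ID$ on the plane $z=y$ has two \emph{legs}. The $+$ leg has $\mu=\sqrt{1-|w|^2}$ and is followed forward in time. The $-$ leg has $\mu=-\sqrt{1-|w|^2}$ and is followed backward in time. Both start by moving to the right. As long as $\mu\ne0$ they satisfy
\begin{equation}\label{zflow}
\frac{dw^\pm}{dz}=\mp\frac{iw^\pm}{\sqrt{1-|w^\pm|^2}}+i\beta(z).
\end{equation}
Let $\Phi_{y,y'}$ be the solution map of (\ref{zflow}) for the pair $x=(w^+,w^-)$. It is defined on the pairs that stay in $\cX$, and it preserves measure. Note that $|w^\pm|$ changes by at most $\int|\beta|\,dz$.

There are two symmetries. If $(z,w,\mu)$ solves (\ref{motion}), then $(-z,w,-\mu)$ solves it with the field $-\beta(-\cdot)$, and $(z,\bar w,-\mu)(-t)$ solves it with the field $-\bar\beta$. Both fields have the law of $\beta$. In particular a $-$ leg is an ordinary trajectory in the field $-\bar\beta$.

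Let $E^\pm(y,L)$ be the set of $w$ on the plane $y$ whose $\pm$ leg reaches $L$ before returning to $y$. The return map carries $\ID\setminus E^+$ onto $\ID\setminus E^-$. Therefore
\[
|E^+(y,L)|=|E^-(y,L)|=:G(y,L),\qquad \IE G(y,L)=T(L-y).
\]
The number $G(y,L)$ is also the area of the left-moving states on the plane $L$ that reach $y$ before returning to $L$. So it decreases when $[y,L]$ is enlarged at either end. It depends only on the field in $[y,L]$.

Fix $D>0$ and send a particle to the left from the plane $0$ with transverse velocity $w^-$. If it returns before reaching $-D$, let $w^+$ be its transverse velocity on return. Let $\nu$ be the image of the area measure under the partially defined map $w^-\mapsto(w^+,w^-)$. Both marginals of $\nu$ are bounded by the area measure.

\begin{prop}\label{loss}
$T(L)-T(L+D)\ge\IE\,\nu\big(E^+(0,L)\times E^-(0,L)\big)$.
\end{prop}

\begin{proof}
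The trajectories that enter at $L$ and reach $0$ before returning to $L$ are parametrized by their first state $w^-\in E^-(0,L)$ on the plane $0$. Those counted on the right side return to $L$ without reaching $-D$. They contribute to $G(0,L)$ and not to $G(-D,L)$.
\end{proof}

\begin{proof}[Proof of the corollaries]
By stationarity we may take $z(0)$ uniform on $[0,L]$. A particle that is displaced by $2L$ before time $t$ begins, during $[0,t]$, a crossing of $[L,2L]$ to the right or of $[-L,0]$ to the left. Such initial states have phase volume at most $t[G(L,2L)+G(-L,0)]/4$. Hence
\begin{equation}\label{disp}
\IP\Big\{\sup_{t'\le t}|z(t')-z(0)|\ge2L\Big\}\le\frac{t\,T(L)}{2L}.
\end{equation}
This gives Corollary~\ref{cor1}. Taking $L$ to be a small multiple of $t$ and using $|z(t)-z(0)|\le t$ gives the second case of Corollary~\ref{cor2}. In the first case $\mu$ keeps its sign on $[0,t]$ with probability tending to one. By stationarity and Liouville's theorem $\mu(t')$ is uniform on $[-1,1]$, so $\IE\int_0^t|\mu|\,dt'=t/2$.
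\end{proof}

\subsection{Local Gaussian coordinates}
For $k\in L^2(\IR\times(0,1];\IC)$ let $\cK k$ be given by (\ref{field}) with $k\,dy\,da$ in place of $W$. We say that $k$ is \emph{localized} in an open interval $U$ if it vanishes unless $[y,y+a]\subset U$. Every $\psi\in C_c(U)$ is a uniform limit of functions $\cK k$ with $k$ localized in $U$. Indeed, take
\[
k(y,a)=\frac{\psi(y)1_{[a_1,2a_1]}(a)}{a_1aA(a)\int\chi},\qquad a_1\to0 .
\]

Let $k_1,\dots,k_d$ be localized in $(0,1)$ and orthonormal for the real inner product. Put $\psi=(\cK k_1,\dots,\cK k_d)$. For any finite set of integers $j$ we can write
\begin{equation}\label{split}
b=b^\perp+\sum_j\xi_j\cdot\psi(\cdot-j),
\end{equation}
where the $\xi_j$ are standard Gaussian vectors in $\IR^d$, independent of each other and of $b^\perp$. Outside the intervals $(j,j+1)$ we have $b=b^\perp$.

\begin{prop}\label{kick}
Let $0<\eta<1$ and $\ep_1<\infty$. There are $k_1,\dots,k_d$ and $r,c,C>0$ with the following property. Let $\ep\le\ep_1$ and $x\in\cX_\eta$, and let $\beta_0$ be continuous with $|\beta_0|\le r$. Let $\Phi_\xi$ be the map $\Phi_{0,1}$ in the field $\beta_0+\ep\xi\cdot\psi$, where $\xi$ is standard Gaussian. Then $\Phi_\xi(x)$ is defined on the event $\ep|\xi|\le r$. Its law on this event has a density, which is at most $C\ep^{-4}$ everywhere and at least $c\ep^{-4}$ on the ball of radius $c\ep$ about $\Phi_{\xi=0}(x)$. The same holds for $\Phi_\xi^{-1}$.
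\end{prop}

\begin{proof}
Linearize (\ref{zflow}) at $\beta=0$ along the solution starting from $x$. Put $\Omega_\pm=(1-|w^\pm|^2)^{-1/2}$. In the rotating frames the linearized equations have constant nilpotent coefficients. So the solutions of the adjoint equations have the form
\[
P^\pm(z)=e^{\mp i\Omega_\pm z}(P_0^\pm+P_1^\pm z).
\]
A covector that annihilates the first variation of $\Phi_{0,1}(x)$ in every direction $\cK k$ satisfies $P^++P^-=0$ on $(0,1)$. Since $-\Omega_+\ne\Omega_-$, it is zero. By compactness of $\cX_\eta$ we can therefore choose finitely many $k_i$ such that, for the field $\tau\cdot\psi$, the $\tau$-derivative $M_x$ of $\Phi_{0,1}(x)$ at $\tau=0$ is onto, uniformly in $x$.

If $r$ is small, the derivative stays close to $M_x$ for $|\tau|,|\beta_0|\le r$. Fix the component of $\xi$ in $\ker M_x$. In the other four coordinates $\xi\mapsto\Phi_\xi(x)$ is a diffeomorphism onto its image, and it multiplies distances by factors comparable to $\ep$. If the fixed component is small, the image of a bounded set contains the stated ball. Both bounds follow by a change of variables.

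The flow with $\beta=0$ preserves $\cX_\eta$. Hence the $\tau$-derivative of the inverse map is also uniformly onto, and the same argument applies to it.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

In this section $\ep$ is fixed, and constants may depend on it. We show that an added layer turns back a flux of order $G^2$.

\subsection{A magnetic mirror}

\begin{prop}\label{mirror}
There are $D,r>0$ and $\beta_*\in C_c^\infty((0,D))$ such that $E^\pm(0,D)\subset\ID_{1/20}$ whenever $|\beta-\beta_*|\le r$ on $[0,D]$.
\end{prop}

\begin{proof}
Let $z_1=10^{-3}$ and consider the ramp $\beta_\kappa(z)=\frac1{10}+\kappa(z-z_1)$ with $\kappa$ small. Put $Z=\kappa z$ and $v_\parallel=v\cdot B/|B|$. By the one-frequency averaging theorem \cite[Chapter 6]{AKN}, for times of order $1/\kappa$ the pair $(Z,v_\parallel)$ stays within $O(\kappa)$ of the solution of
\[
\dot Z=\frac{\kappa v_\parallel}{|B|},\qquad
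\dot v_\parallel=-\kappa\,\frac{1-v_\parallel^2}{2|B|^2}\,\partial_Z|B| .
\]
This system conserves $(1-v_\parallel^2)/|B|$. Start at $z_1$ with $|\mu|\le1/10$, so that $|v_\parallel|\le1/5$. The averaged solution never reaches $\beta_\kappa=1/3$, and $\dot v_\parallel\le-c\kappa$ as long as $\beta_\kappa\ge1/20$. So it reaches $\beta_\kappa=1/20$ within time $C/\kappa$, in both directions of time. Fix $\kappa$ so small that the true solutions reach $\beta_\kappa=1/15$ within this time without reaching $\beta_\kappa=1/2$.

Define $z_2$ by $\beta_\kappa(z_2)=1$, and let $D=z_2+1$. Choose $\beta_*$ equal to $\beta_\kappa$ on $[z_1,z_2]$, with $|\beta_*|\le1/10$ on $[0,z_1]$. If $r$ is small, Gronwall's inequality shows that in the field $\beta$ a leg from $z_1$ with $|\mu|\le1/10$ cannot reach $z_2$ while staying in $z\ge z_1$.

Now take a leg that crosses $[0,D]$. At its last visit to $z_1$ it has $|\mu|>1/10$. Follow it back from there by (\ref{zflow}). Since $\int_0^{z_1}|\beta|\le10^{-3}$, it arrives monotonically at the plane $0$ with $|\mu|>1/20$. This is its starting point.
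\end{proof}

\subsection{Joining the two legs to the transmitted sets}
Let $\eta=1/40$, and choose the $k_i$ from Proposition~\ref{kick} for $\eta/2$.

\begin{prop}\label{steer}
There are an integer $n$ and $r,c>0$ with the following property. Use (\ref{split}) with $0\le j<n$, and suppose $|\ep b^\perp|\le r$ on $[0,n]$. Then for all $x\in\cX_\eta$ and all measurable $E\subset\cX_\eta$,
\[
\IP\{\Phi_{0,n}(x)\in E\mid b^\perp\}\ge c|E| .
\]
\end{prop}

\begin{proof}
Let $\Theta$ be the map $\Phi_{0,1}$ for $\beta=0$. Given $b^\perp$, the points $\Phi_{0,j}(x)$ form a Markov chain. By Proposition~\ref{kick} there is $\varrho>0$ such that, for small $r$, each transition from a point $x\in\cX_{\eta/2}$ dominates a fixed multiple of Lebesgue measure on the ball of radius $3\varrho$ about $\Theta x$.

There is an $n$ such that any two points of $\cX_\eta$ are the ends of a sequence $x_0,\dots,x_n\in\cX_\eta$ with $|x_{j+1}-\Theta x_j|\le\varrho$. To see this, first adjust the two radii. Once they are fixed, $\Theta$ is a rigid rotation of a torus, and the required correction of the angles can be spread over the remaining steps.

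Take small balls of a fixed radius about the $x_j$. From any point of one ball, the transition dominates a multiple of Lebesgue measure on the next. The result follows.
\end{proof}

Let $r$ be small enough for both propositions, and let $\cN$ be the event
\[
|\ep b^\perp(z)+\beta_*(-z)-\beta_*(z-n)|<r\quad\hbox{for } -D\le z\le n+D .
\]
The support of a centered Gaussian measure is the closure of its Cameron--Martin space \cite{Bo}. For $b^\perp$ this space contains every $\cK k$ with $k$ localized outside $[0,n]$. Hence $\IP(\cN)>0$.

Suppose $\cN$ occurs and $L\ge n+D$. The left mirror returns almost all particles that enter it with $|\mu|<2\eta$. Thus $\nu(\cX)\ge4\eta^2$ and $\nu(\cX_\eta)\ge2\eta^2$. The right mirror ensures that $E^\pm(n,L)\subset\ID_\eta$. The measure $\nu$ and these two sets are functions of $b^\perp$. Finally, if $\Phi_{0,n}(x)\in E^+(n,L)\times E^-(n,L)$, then $x\in E^+(0,L)\times E^-(0,L)$. Propositions~\ref{loss} and~\ref{steer} now give
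\begin{equation}\label{ric}
T(L)-T(L+D)\ge c\,\IE\big[1_{\cN}\,G(n,L)^2\big].
\end{equation}

Let $D'=n+2D+1$, and let $\cN_j$ be the translate of $\cN$ by $jD'$. These events are independent. For large $L$ and $0\le jD'\le L/2$, inequality (\ref{ric}) and monotonicity give
\[
T(L-jD')-T(L-jD'+D')\ge c\,\IE\big[1_{\cN_j}G(0,L)^2\big].
\]
Sum over $j$. The left side telescopes. At least $cL$ of the $\cN_j$ occur, except with probability $e^{-cL}$. By Jensen's inequality,
\[
T(L/2)\ge cL\big(T(L)^2-e^{-cL}\big).
\]
Thus $u(L)=LT(L)$ satisfies $u(L)^2\le C(u(L/2)+1)$ for large $L$. Since $u(L)\le L$, induction over dyadic intervals shows that $u$ is bounded. This proves Theorem~\ref{thm1}.

The constant depends only on finitely many functions $\cK k$, which involve scales $a$ bounded below, and on $\IP(\cN)$. In the setting of Remark~\ref{rmk1} these functions can be kept fixed as $a_d\to0$, and $b^\perp$ converges locally uniformly in probability. The condition defining $\cN$ is open and has positive probability for the limit field. This proves the remark.

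\section{Proof of Theorem~\ref{thm2}}

We may assume $\delta<1$. Put
\[
\ell=\log\frac1\ep,\qquad \sigma=\frac{q-3}{q-1},\qquad R=\ep^{-\vartheta}.
\]
The field is locally $C^{1+\sigma}$, because $\sigma<\min(1,(q-3)/2)$. Exponents denoted by $C$, as in $R^C$, depend only on $q$. We fix $\vartheta>0$ so small that $\ep^\sigma R^C\to0$ for each of the finitely many such exponents. Then we fix a large integer $N$, with $R^{-N}\le\ep^{2q}$. From now on constants do not depend on $\ep$.

\subsection{The adiabatic invariant}
Define the \emph{pitch} $p\ge0$ by
\begin{equation}\label{pitch}
p^2=1-\frac{1-v_\parallel^2}{|B|}.
\end{equation}
Then $1-p^2$ is the magnetic moment, and $p=|\mu|$ where $\beta=0$. To study particles with $p$ close to $s$, set
\[
z=y+s\zeta,\quad \mu=sm,\quad w=\rho e^{i\varphi},\quad \rho=\sqrt{1-s^2m^2},\quad \beta(z)=sf(\zeta).
\]
Equations (\ref{motion}) become
\begin{equation}\label{scaled}
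\dot\zeta=m,\quad\dot m=\partial_\varphi h,\quad\dot\varphi=-\partial_mh,\qquad
h=m+\rho\re(e^{-i\varphi}f(\zeta)).
\end{equation}
We use them for $0\le s\le1$ and for bounded $m,f$ with $s|m|\le2/3$ and $s|f|\le1/10$. Assign the weight $j$ to the real and imaginary parts of $f^{(j)}$. The next statement is Kruskal's theorem \cite{Kr} in a form that is uniform in $s$.

\begin{prop}\label{kruskal}
There is a function $J=p^2/(2s^2)+J^{(1)}+\dots+J^{(N)}$ with the following properties. Each $J^{(k)}$ is a homogeneous polynomial of weight $k$ in the derivatives of $f$ at $\zeta$, with coefficients smooth in $(m,\varphi,f,s)$. For smooth $f$, the derivative $\dot J$ along (\ref{scaled}) is a polynomial of the same kind, of weight $N+1$.
\end{prop}

\begin{proof}
Let $f=F(Z)$ with $Z=\kappa\zeta$, and let $X_\kappa$ be the vector field (\ref{scaled}) in the variables $(Z,m,\varphi)$. It satisfies $\iota_{X_\kappa}d\varpi=0$, where
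\[
\varpi=\tfrac12m^2\,d\varphi+\kappa^{-1}h\,dZ .
\]
The orbits of $X_0$ are the gyration circles. They have period $2\pi/|B|$, wind once in $\varphi$, and depend smoothly on all parameters up to $s=0$. Both $Z$ and $h$ are constant on them.

Successive averaging \cite[Chapter 6]{AKN} gives a circle action that is $O(\kappa)$-close to the gyration, and a vector field $X'=X_\kappa+O(\kappa^{N+2})$ that commutes with it. Each step uses only differentiation and integration along the gyration circles. Let $\tilde J$ be $\frac1{2\pi}\oint\varpi$ over the orbit of the new action, oriented by increasing $\varphi$. Since $dZ=O(\kappa)$ on this orbit, $\tilde J$ is smooth at $\kappa=0$. The flow of $X'$ maps orbits to orbits, so
\[
X'\tilde J=\frac1{2\pi}\oint\iota_{X'-X_\kappa}d\varpi=O(\kappa^{N+1}).
\]
Hence $X_\kappa\tilde J=O(\kappa^{N+1})$.

The Taylor coefficients $J^{(k)}$ of $\tilde J$ in $\kappa$ are polynomials in the derivatives of $F$. They satisfy $X_0J^{(0)}=0$ and $X_0J^{(k+1)}+m\partial_ZJ^{(k)}=0$ for $k<N$. These identities respect the weight, so we may keep only the part of weight $k$ in $J^{(k)}$. Then $\dot J=m\partial_\zeta J^{(N)}$.

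Finally, $h$ is constant up to $O(\kappa)$ on each orbit, so $J^{(0)}=\frac1{4\pi}\oint m^2d\varphi$ over the gyration circle. This circle projects onto an ellipse of area $\pi(1-v_\parallel^2)/|B|$ in the $w$-plane. Therefore $J^{(0)}=p^2/(2s^2)$.
\end{proof}

\begin{prop}\label{crude}
Let $\|b\|_{C^{1+\sigma}(\IR)}\le C\ell$ and $p(0)=s\in[\ep,1/2]$.
\begin{itemize}
\item[(a)] $p(t)=s(1+O(1/R))$ for $0\le t\le R/s$.
\item[(b)] Suppose also that $z\ge0$ and $v_\parallel>0$ at $t=0$, and that $|\beta|^2\le2(1-\gamma)s^2$ on $[-1,\infty)$ for a fixed $\gamma>0$. Then for $0\le t'\le t\le R/s$,
\[
v_\parallel(t)\ge cs,\qquad z(t)\ge-1/2,\qquad z(t)-z(t')\ge cs(t-t')-Cs .
\]
\end{itemize}
\end{prop}

\begin{proof}
As long as $p\le1.1s$, formula (\ref{pitch}) gives $|\beta|,|\mu|\le Cs$ and $|\mu|\le0.6$ at the particle. We have $|f'|\le C\ep\ell$ and $[f']_\sigma\le C\ep\ell s^\sigma$, where $[\cdot]_\sigma$ is the H\"older seminorm. Let $f_R$ be an even mollification of $f$ on the scale $R$. Then $|f_R^{(j)}|\le CR^{-j}$ for $j\ge1$, and $|f-f_R|\le C\ep\ell s^\sigma R^2$.

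Form $J$ with $f_R$ and evaluate it on the true trajectory. It equals $p^2/(2s^2)+O(1/R)$, and
\[
|\dot J|\le C\big(R^{-N-1}+\ep\ell s^\sigma R^2\big).
\]
Since $s\ge\ep$, its total change in time $R/s$ is $O(\ep^\sigma\ell R^3)=o(1/R)$. This proves (a).

For (b), use $1-1/|B|\le|\beta|^2/2$ in (\ref{pitch}). It gives $v_\parallel^2\ge\gamma s^2/2$ as long as $z\ge-1$. During one gyration the scaled trajectory is within $O(\ep\ell)$ of a helix, on which $\zeta$ advances by at least $c$. This gives the last inequality. It implies $z\ge-1/2$ if $s\le\sqrt\ep$. If $s>\sqrt\ep$, then $\mu>0$ throughout.
\end{proof}

When a field is bounded in $C^{1+\sigma}$ only on a half-line, we apply this proposition to an extension with a comparable norm.

\subsection{The corrected pitch}
Let $b^y$ be the part of (\ref{field}) produced by the noise in $(-\infty,y]\times(0,1]$. It equals $b$ on $(-\infty,y]$ and vanishes on $[y+1,\infty)$. At a point $z>y$ it contains only scales $a\ge z-y$. So for $j\ge1$ the variance of $\partial^jb^y(z)$ is at most $C(z-y)^{2-2j}$. By the Borell--TIS inequality \cite{AT} and a union bound, there is $C_0$ such that the following hold for all $0\le y\le2\ep^{-q}$, with probability at least $1-\ep^{2q}$:
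\begin{equation}\label{reg}
\begin{gathered}
\|b^y\|_{C^{1+\sigma}[-3,\infty)}\le\ell,\qquad \sup_{z\ge-3}|b^y(z)|\le C_0\sqrt\ell,\\
|\partial^jb^y(z)|\le\ell(z-y)^{1-j}\quad\hbox{for } z\ge y+\ep,\ 1\le j\le N+3 .
\end{gathered}
\end{equation}

Let $\cF_y$ be generated by the noise up to $y$ and by any randomness independent of $W$. Consider a particle that starts at $z=0$ with an $\cF_0$-measurable velocity, and let $t_y$ be its first passage time at $y\ge0$. Fix $\gamma>0$. We call $y$ \emph{admissible} if (\ref{reg}) holds at $y$, if $t_y<\infty$, and if at time $t_y$
\[
v_\parallel>0,\qquad 2\ep\le p\le1/2,\qquad \sup_{z\ge-1}|\ep b^y(z)|^2\le2(1-\gamma)p^2 .
\]
Continue the trajectory from time $t_y$ in the field $\ep b^y$. If it escapes to $+\infty$, let $s(y)$ be its final value of $\mu$, and put $I(y)=s(y)^2/2$. These quantities are $\cF_y$-measurable. For admissible $y$, Proposition~\ref{crude} shows that $s(y)$ exists and equals $p(t_y)(1+O(1/R))$. Define
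\[
\fa(\mu^2/2)=\tfrac12\ep^2(1-\mu^2)\,g(1/\mu).
\]
The operator $\partial_I\fa\,\partial_I$ is the quasilinear generator $\partial_\mu D\partial_\mu$, with $z$ in place of time.

\begin{prop}\label{step}
Fix $\gamma$ and $M$. Let $y$ be an admissible stopping position, and put $s=s(y)$, $I=I(y)$ and $\theta=\ep s^{(q-3)/2}$. Let $\Delta\in[s/M,Ms]$ be $\cF_y$-measurable. Outside an event of conditional probability at most $\ep^{4q}$, the particle reaches $y+\Delta$, with $v_\parallel\ge cs$ and $p=s(1+o(1))$ on the way, and $Y=I(y+\Delta)-I(y)$ exists and satisfies $|Y|\le s^2\theta R^C$. Setting $Y=0$ on the exceptional event, we have
\begin{equation}\label{mom}
\begin{split}
\IE[Y\mid\cF_y]&=\Delta\,\fa'(I)+O(s^2\theta^2\fe),\\
\IE[Y^2\mid\cF_y]&=2\Delta\,\fa(I)+O(s^4\theta^2\fe).
\end{split}
\end{equation}
Here $\fe=\omega(\ep|b(y)|/s)+o(1)$. The function $\omega$ is bounded, nondecreasing and independent of $\ep$, with $\omega(0+)=0$, and the $o(1)$ is uniform.

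Suppose that a second particle, in the field $-\bar\beta$, satisfies the same assumptions with the same $y$ and $\Delta$. Mark its quantities by a star. If $\Delta=2\pi/(1/s+1/s^*)$, then
\begin{equation}\label{cross}
\IE[YY^*\mid\cF_y]=O(s^4\theta^2\fe).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a window of length $R$.}
Use the variables (\ref{scaled}), and count time from $t_y$. Let $f$ be the scaled form of $\ep b^y$, let $f_0=f(0)$, and let $f_1$ be the scaled form of $\ep(b^{y+\Delta}-b^y)$. Given $\cF_y$,
\[
f_1=\theta\int_0^{\Delta/s}\!\!\int_0^{1/s}\chi_{u,\alpha}\,A_s(\alpha)\,\tilde W(du,d\alpha),\qquad
\chi_{u,\alpha}(\zeta)=\chi\Big(\frac{\zeta-u}\alpha\Big).
\]
Here $\tilde W$ has the law of $W$, and $A_s(\alpha)=s^{(3-q)/2}A(s\alpha)\le C\alpha^{(q-3)/2}$. The function $f_1$ vanishes for $\zeta\le0$ and for $\zeta>M+1/s$. For $R\le\zeta\le M+1/s$ the variance of $f_1^{(j)}(\zeta)$ is at most $C\theta^2\zeta^{q-2-2j}\le C\ep\zeta^{-2j}$.

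Let $\|\cdot\|$ be the sum of the $C^{1+\sigma}$ norm on $\{|\zeta|\le C_2R,\ z\ge-1\}$ and the $C^{N+3}$ norm on $[R,C_2R]$, where $C_2$ is a large constant. By Gaussian concentration, outside an event of probability at most $\ep^{4q}$,
\begin{gather*}
\|b^{y+\Delta}-b^y\|_{C^{1+\sigma}}\le\ell,\qquad \sup|f_1|\le\ep^{1/3},\qquad \|f_1\|\le\theta R^C,\\
|f_1^{(j)}(\zeta)|\le R^{-j}\quad\hbox{for }\zeta\ge R,\ 1\le j\le N+1 .
\end{gather*}
By (\ref{reg}) the last bound also holds for $f$. Moreover $\|f-f_0\|\le\ep R^C$ and $[f']_\sigma\le\ep\ell s^\sigma$.

Proposition~\ref{crude} applies, with $\gamma/2$, to each of the fields $f_0$, $f$ and $f+f_1$. This proves the assertions about the passage to $y+\Delta$ and the existence of $Y$. It also gives a time $t_*=C_1R$ after which $\zeta\ge2R$. Before that time $|\zeta|\le C_2R/2$. Let $\Psi(f)$ be the value of $J$ at time $t_*$ in the field $f$. After $t_*$ we have $\dot J=O(R^{-N-1})$. Within time $C/s$ the particle leaves the support of the field, and then $J=m^2/2$. Therefore
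\[
Y/s^2=\Psi(f+f_1)-\Psi(f)+O(R^{-N}/s),
\]
and the error is $o(\theta^2)$.

\emph{Step 2: second-order expansion.}
Let $\hat x$ denote the state pulled back by the flow of the constant field $f_0$. The derivatives of this helical flow grow at most polynomially in time. In a field $f_0+F$,
\[
\frac{d\hat x}{dt}=V(F):=U(t,\hat x)\,F(\zeta(t,\hat x)).
\]
Here $U$ is real linear in $F$, and the first three $\hat x$-derivatives of $U$ and $\zeta$ are $O((1+t)^C)$.

Let $\hat x$ and $\hat x+d$ be the solutions for $f$ and $f+f_1$. Since $\ep R^C\to0$ and $\theta\le\ep$, Gronwall's inequality gives $|\hat x-\hat x(0)|\le\ep R^C$ and $|d|\le\theta R^C$ on $[0,t_*]$. Let $d_1,d_2$ vanish at $t=0$ and solve, along $\hat x$,
\[
\dot d_1=DV(f-f_0)d_1+V(f_1),\qquad \dot d_2=DV(f-f_0)d_2+DV(f_1)d_1 .
\]
Taylor's formula with H\"older remainder gives
\[
|d-d_1-d_2|\le R^C\big(\ep\theta^2+\ep s^\sigma\theta^{1+\sigma}+\theta^{2+\sigma}\big)\le3R^C\ep^\sigma\theta^2 .
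\]
We used the identity $\ep s^\sigma\theta^{\sigma-1}=\ep^\sigma$, which is the reason for the choice of $\sigma$. Replacing $f$ by $f_0$ changes $d_1$ by at most $\ep R^C\|f_1\|$, and $d_2$ by at most $\ep^\sigma R^C\|f_1\|^2$.

At time $t_*$ the particle lies in the region where $\|\cdot\|$ controls $N+3$ derivatives. So we can expand $J$ there to second order, and we obtain
\begin{equation}\label{exp}
Y/s^2=\Lambda_f(f_1)+Q(f_1)+o(\theta^2).
\end{equation}
The functional $\Lambda_f$ is linear and $\cF_y$-measurable, and $|\Lambda_f(f_1)-\Lambda(f_1)|\le\ep R^C\|f_1\|$. The forms $\Lambda(F)$ and $Q(F)$ are the coefficients of $\tau$ and $\tau^2$ in $\Psi(f_0+\tau F)$. Their norms are at most $R^C$, which gives the bound on $Y$.

The variable $\Lambda_f(f_1)$ has conditional mean zero. The exceptional event contributes $o(\theta^2)$ to the moments of the terms in (\ref{exp}). It remains to evaluate
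\begin{equation}\label{trace}
\IE[\Lambda(f_1)^2\mid\cF_y]=\theta^2\int_0^{\Delta/s}\!\!\int_0^{1/s}\sum_{e=1,i}\Lambda(e\chi_{u,\alpha})^2A_s(\alpha)^2\,d\alpha\,du,
\end{equation}
and the same expression with $Q$ in place of $\Lambda^2$.

\emph{Step 3: removal of the tilt $f_0$.}
Let $\alpha\ge1$, and write
\[
\Psi(f_0+\tau e\chi_{u,\alpha})-\Psi(f_0)=\int_0^{t_*}\dot J\,dt .
\]
For $\tau$ near zero the integrand vanishes after time $C\alpha$. It has weight $N+1$, so it carries a factor $\alpha^{-N-1}$. Up to time $C\alpha$, the first two $\tau$-derivatives of the trajectory at $\tau=0$ are $O(\alpha^C)$. Hence $\Lambda(e\chi_{u,\alpha})$ and $Q(e\chi_{u,\alpha})$ are $O(\alpha^{C-N})$. For large $N$, the scales $\alpha>\alpha_0$ therefore contribute $O(\theta^2/\alpha_0)$.

The part of $f_1/\theta$ with $\alpha\le\alpha_0$ is supported in a fixed interval, and its $C^{1+\sigma}$ norm has a bounded second moment. For functions supported there, $t_*$ can be replaced by a fixed time. The equations for $d_1,d_2$ then show that $\Lambda$ and $Q$, as forms on $C^{1+\sigma}$, are bounded and continuous in $(f_0,m(0))$, uniformly in $\varphi(0)$ and $s$. Also $m(0)=1+O(|f_0|+1/R)$ and $|f_0|=\ep|b(y)|/s$. Since $\alpha_0$ is arbitrary, we may set $f_0=0$, $m(0)=1$ and $t_*=\infty$, with an error $O(\theta^2\fe)$.

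\emph{Step 4: the case $f_0=0$.}
Keep the initial value $m$ free for the moment. With $\zeta$ as time we have $d(m^2/2)/d\zeta=\im(\bar wf)$. The unperturbed solution is $w=\rho e^{i\varphi(0)-i\zeta/m}$. Thus
\begin{equation}\label{first}
\Lambda(e\chi_{u,\alpha})=\rho\im\big(e\,e^{-i\varphi(0)}e^{iu/m}\alpha\hat\chi(\alpha/m)\big),
\end{equation}
and $\sum_e\Lambda^2=\rho^2\alpha^2|\hat\chi(\alpha/m)|^2$. Since $\theta A_s(\alpha)=\ep A(s\alpha)$, the right side of (\ref{trace}) equals $2s^{-4}\Delta\,\fa(s^2m^2/2)$. This gives the second formula in (\ref{mom}).

The passage through the bump preserves $dJ\,d\varphi$, where $J=m^2/2$. Expanding $\int F(J+\tau\Lambda+\tau^2Q+\cdots)\,dJ\,d\varphi$ in $\tau$, we find
\[
\int\big(F'Q+\tfrac12F''\Lambda^2\big)\,dJ\,d\varphi=0
\]
for every test function $F$. A rotation of $\varphi(0)$ is equivalent to a rotation of $e$, so the traces $\sum_eQ$ and $\sum_e\Lambda^2$ do not depend on $\varphi(0)$. Hence $\sum_eQ=\frac12\partial_J\sum_e\Lambda^2$. This gives the first formula in (\ref{mom}).

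For the second particle $e$ is replaced by $-\bar e$. Steps 2 and 3 again reduce the computation to (\ref{first}). Consider a bump of width $a$ whose noise variable is at $y+y'$, with $0<y'<\Delta$. For this bump $\sum_e\Lambda\Lambda^*$ is the real part of $e^{i(1/s+1/s^*)y'}$ times a factor independent of $y'$. For the stated $\Delta$ its integral over $y'$ is zero. This proves (\ref{cross}).
\end{proof}

\subsection{A Lyapunov function, and part (i)}

\begin{prop}\label{lyap}
Fix $\kappa\in[q-3,q-2)$, and let $s_1=K_0\ep\sqrt\ell$ with $K_0$ a large constant. Let $y_0$ be a stopping position with $\mu_0=\mu(t_{y_0})\ge4s_1$. Let $L\ge1$ and $y_0+L\le\ep^{-q}$. There is an event $\cS$, on which the particle moves from $y_0$ to $y_0+L$ with $\mu>0$, such that
\begin{gather}
\IP\{\cS^c\hbox{ and (\ref{reg}) holds throughout}\mid\cF_{y_0}\}\le Cs_1^\kappa(\mu_0^{-\kappa}+\ep^2L)+o(1),\label{surv}\\
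\IE\Big[1_{\cS}\int_{y_0}^{y_0+L}\mu(t_y)^{q-4-\kappa}\,dy\Bigm|\cF_{y_0}\Big]\le C(\ep^{-2}\mu_0^{-\kappa}+L).\label{occ}
\end{gather}
\end{prop}

\begin{proof}
Let $F(I)$, with $I=s^2/2$, be smooth and positive, equal to $s^{-\kappa}$ for $s\le1/8$ and constant for $s\ge1/4$. As $s\to0$,
\[
(\fa F')'=-\tfrac12c_q\kappa(q-2-\kappa)\,\ep^2s^{q-4-\kappa}(1+O(s^2)).
\]
Put $y_{n+1}=y_n+s(y_n)$. Stop when $y_n\ge y_0+L$, when $s(y_n)<s_1$, when (\ref{reg}) fails, or when an exceptional event of Proposition~\ref{step} occurs. In the last case keep the previous value of $I$. There are at most $\ep^{-q-1}$ steps, so this case has probability $o(1)$. Let $\cS$ be the event that we stop for the first reason only.

Before stopping we have $|\beta|\le(C_0/K_0)s$. So $\mu$, $p$ and $s$ agree up to factors close to one, and $\mu>0$. If $\mu(t_{y_n})>1/3$, then by (\ref{zflow}) both $s(y_n)$ and $s(y_{n+1})$ exist and exceed $1/4$, so $F$ does not change. For this we count $\sup|b^{y_{n+1}}-b^{y_n}|>\ell$ as an exceptional event. If $\mu(t_{y_n})\le1/3$, then $y_n$ is admissible with $\gamma=1/2$, and $\fe\le\omega(C_0/K_0)+o(1)$. By (\ref{mom}) and Taylor's formula, the expected increment of $F$ is
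\[
(y_{n+1}-y_n)\big[(\fa F')'+O(\fe\,\ep^2s^{q-4-\kappa})\big].
\]
For large $K_0$, in both cases the expected increment is at most
\[
(y_{n+1}-y_n)\,\ep^2\big(C-c\,s^{q-4-\kappa}\big).
\]
Summing up to the stopping index gives (\ref{occ}). It also bounds the expected final value of $F$ by $C(\mu_0^{-\kappa}+\ep^2L)$. Markov's inequality then gives (\ref{surv}).
\end{proof}

Take $y_0=0$, $L=\ep^{-q+\delta}$ and $\kappa>q-2-\delta$. For fixed $\mu_0>0$ the right side of (\ref{surv}) tends to zero. The case $\mu_0<0$ follows by reflection, and the statement about $T$ by dominated convergence. This proves part (i).

\subsection{Escape from a high mirror}
Let $\Sigma=\frac12\IE|b(0)|^2$, and define
\[
\cM=\{|b(-2)|^2\ge2\Sigma(q-2+\delta)\ell\},\qquad s_0^2=\ep^2\Sigma\,(q-2+\delta/2)\,\ell .
\]
Then $\IP(\cM)=\ep^{q-2+\delta}$. The event $\cM$ belongs to $\cF_0$, and it is independent of all the variables $b^y(z)$ with $z\ge-1$.

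Fix $\gamma$ small in terms of $\delta$ and $q$. Send a particle to the left from the plane $0$, with $w^-$ independent of the field and uniform in the annulus
\[
(1-\gamma)s_0\le|\mu|\le(1+\gamma)s_0 .
\]
This annulus has area $4\gamma s_0^2$. Let $\IP'$ be the joint law, conditioned on $\cM$. For a constant $K$ put $L_1=\lceil\ep^{-2}(Ks_0)^{3-q}\rceil$. Note that $L_1\le\ep^{1-q}$.

\begin{prop}\label{escape}
There are $K,c_1,\eta_0>0$ such that, for each $\eta\le\eta_0$ and all small $\ep$, the following event $\cA$ satisfies $\IP'(\cA)\ge c_1$.
\begin{itemize}
\item[(a)] The particle returns to the plane $0$ before reaching $-2$, with some transverse velocity $w^+$.
\item[(b)] The $\pm$ legs of $w^\pm$ reach $2L_1$ without returning to $0$, and they have $\mu\ne0$ after first reaching $L_1$.
\item[(c)] Their pair of states $x_j$ on the plane $j$ lies in $\cX_{2\eta}$ for all but $L_1/20$ of the integers $j\in[L_1,2L_1]$.
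\end{itemize}
\end{prop}

\begin{proof}
Put $L_0=\ep^{-2}s_0^{4-q}$. Then $L_0=\ep^{2-q+o(1)}$ and $L_0=o(L_1)$. With $\IP'$-probability $1-o(1)$, the bounds (\ref{reg}) hold, $|b(0)|\le\ell^{1/4}$, and
\begin{equation}\label{barrier}
\sup_{0\le y\le2L_0,\ z\ge-1}|b^y(z)|^2\le2\Sigma(q-2+\delta/4)\ell .
\end{equation}
Indeed, each real projection of $b^y(z)$ has variance at most $\Sigma$. By the Borell--TIS inequality, (\ref{barrier}) fails on a given unit interval of $z$ with probability at most $\ep^{q-2+\delta/4-o(1)}$.

\emph{Reflection.} By Proposition~\ref{crude}(a) the pitch is conserved up to a factor $1+o(1)$ for a time $R/s_0$. On $\cM$, every state on the plane $-2$ has
\[
p^2\ge1-1/|B(-2)|>(1+2\gamma)^2s_0^2 .
\]
So during this time the particle cannot reach $-2$. Until it returns, it lies in the set $\{-2<z<0,\ |\mu|\le Cs_0\}$, whose phase volume is $O(s_0)$. Hence the incoming states that stay there for the whole time have area $O(s_0^2/R)=o(s_0^2)$. Thus (a) holds with probability $1-o(1)$.

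Regard the two legs as particles in the fields $\beta$ and $-\bar\beta$. Their initial states are $\cF_0$-measurable. Since $|\beta(0)|=o(s_0)$, both have $v_\parallel>0$, and $s(0)$ and $s^*(0)$ lie in $[(1-2\gamma)s_0,(1+2\gamma)s_0]$.

\emph{From $s_0$ to $Ks_0$.} Put $y_0=0$ and $y_{n+1}=y_n+2\pi/(1/s(y_n)+1/s^*(y_n))$. Stop when $y_n\ge L_0$, or when $s$ or $s^*$ leaves the interval $((1-3\gamma)s_0,3Ks_0)$. Stop also if (\ref{reg}) or (\ref{barrier}) fails at $y_n$, or if an exceptional event occurs; this has probability $o(1)$. For small $\gamma$, inequality (\ref{barrier}) gives
\[
|\ep b^y|^2\le2(1-\gamma)(1-4\gamma)^2s_0^2 .
\]
So before stopping each $y_n$ is admissible for both particles. They keep $v_\parallel\ge cs_0$, which forces $\mu>0$ on the plane $0$. Hence they do not return to that plane.

Consider the chain $(I,I^*)/s_0^2$ with the clock $y/L_0$. Its jumps are uniformly $o(1)$. Its conditional means and covariances are given by (\ref{mom}) and (\ref{cross}). The accumulated errors are at most
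\[
o(1)+\frac C{L_0}\int_0^{2L_0}\omega\Big(C\ell^{-1/2}\sup_{[y-1,y]}|b|\Big)\,dy,
\]
and the expectation of this quantity tends to zero by stationarity. Therefore the stopped chains are tight, their limits are continuous, and the limits solve the martingale problem for
\[
\tfrac12c_q\Big[\partial_X(2X)^{q/2}\partial_X+\partial_{X^*}(2X^*)^{q/2}\partial_{X^*}\Big]
\]
until they reach the boundary of the square (see \cite[Section 7.4]{EK}). This operator is smooth and uniformly elliptic on the square. The starting points lie in a compact subset of its interior. The diffusion killed at the boundary has a positive continuous transition density. Hence, with probability at least $c(K)>0$, the chain survives to the first $y_n\ge L_0$, and at that position $s,s^*\in(Ks_0,2Ks_0)$.

\emph{From $Ks_0$ to order one.} From this position apply Proposition~\ref{lyap} to each particle, with $\kappa=q-3$ and $L=2L_1$. The ratio $s_1/s_0$ is constant. So the right side of (\ref{surv}) is at most $CK^{3-q}+o(1)$, with $C$ independent of $K$. Fix $K$ so that this is less than $1/10$.

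By (\ref{occ}), the expectation of $1_{\cS}\int\mu^{-1}dy$ is at most $CL_1$. By (\ref{zflow}) and (\ref{reg}), $\mu^2$ changes by $o(1)$ over a unit distance. So the expected number of integers at which $\mu<2\eta$ is at most $C\eta L_1$. For small $\eta$, Markov's inequality shows that (b) and (c) hold with conditional probability at least $1/2$, apart from the event where (\ref{reg}) fails.
\end{proof}

\subsection{Mixing, and part (ii)}
Fix $T_0>0$, and choose $\eta\le\eta_0$ with $\eta^2\le T_0$. For $L>2L_1$ let $\Pi(L)$ be the $\IP'$-probability that the particle returns as in (a), with $w^+\in E^+(0,L)$ and $w^-\in E^-(0,L)$.

\begin{prop}\label{mix}
If $\ep$ is small, then $\Pi(L)\ge c_1T_0^2/8$ for every $L>2L_1$ such that $T(L)\ge2T_0$.
\end{prop}

\begin{proof}
By (c) there is an integer $j_0\in[L_1,3L_1/2]$ with
\[
\IP'(\cA,\ x_{j_0}\in\cX_{2\eta})\ge c_1/2 .
\]
Choose the $k_i$ from Proposition~\ref{kick} for $\eta/4$, and use (\ref{split}) with $j_0\le j<2L_1$. Define a killed chain as follows. It is alive at $j_0$ if (a) holds, both legs reach $j_0$ without returning to $0$, and their pair of first passage states $x_{j_0}$ lies in $\cX_{2\eta}$. It then evolves by $x_{j+1}=\Phi_{j,j+1}(x_j)$. It is killed when this is undefined, and it is killed in the first step if $\ep|\xi_{j_0}|>r$.

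Condition on $w^-$ and $b^\perp$. We may assume $|b^\perp|\le\ell$ on $[j_0,2L_1]$, since this has probability $1-o(1)$. For $j>j_0$ let $u_j$ be the conditional sub-probability density of $x_j$. By Proposition~\ref{kick},
\[
u_{j_0+1}\le C\ep^{-4},\qquad u_{j+1}=\IE_{\xi_j}\big[u_j\circ\Phi_{j,j+1}^{-1}\big],
\]
where the composition is zero at points where the inverse is undefined.

Put $S_j=\int(1+u_j)\log(1+u_j)$ and $F_j=\sqrt{1+u_j}$. Then $S_j\ge0$ and $S_{j_0+1}\le C\ell$. For a positive random variable $U$ we have $\IE U\log U-\IE U\log\IE U\ge\operatorname{Var}\sqrt U$. Since $\Phi_{j,j+1}$ preserves measure,
\begin{align*}
S_j-S_{j+1}&\ge\int\operatorname{Var}_{\xi_j}\big[F_j(\Phi_{j,j+1}^{-1}x)\big]\,dx\\
&\ge c\ep^{-4}\iint_{x,x'\in\cX_\eta,\ |x-x'|<c\ep}|F_j(x)-F_j(x')|^2\,dx\,dx' .
\end{align*}
For the second inequality, write the variance with two independent copies of $\xi_j$ and use the lower bound in Proposition~\ref{kick} for each. Then integrate over the center of the ball, which is a measure-preserving function of $x$. A given close pair lies in the ball for a set of centers of measure at least $c\ep^4$.

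The set $\cX_\eta$ is convex. Divide each segment in it into $n=\lceil C/\ep\rceil$ equal pieces. The Cauchy--Schwarz inequality and a change of variables with Jacobian $n^{-4}$ bound the integral over all pairs by $n^6$ times the integral over close pairs. Therefore
\[
\sum_{j_0<j<2L_1}\iint_{\cX_\eta\times\cX_\eta}|F_j(x)-F_j(x')|^2\,dx\,dx'\le C\ep^{-2}\ell=o(L_1).
\]
Let $\bar u_j$ be the mean of $u_j$ on $\cX_\eta$. Since $\int F_j^2\le2$, the average of $\|u_j-\bar u_j\|_{L^1(\cX_\eta)}$ over $3L_1/2+2<j<2L_1$ is $o(1)$.

The sets $E^\pm(j,L)$ are functions of $b^\perp$ and of the $\xi_i$ with $i\ge j$. Conditioning on these $\xi_i$ does not change the density $u_j$. Each of the two sets meets $\ID_\eta$ in area at least $G(j,L)-\eta^2$. Also $\bar u_j\ge\int_{\cX_\eta}u_j$. So on average over the above $j$, and uniformly in $L$,
\[
\Pi(L)\ge\IE'\big[1_{\{x_j\in\cX_\eta\}}\,(G(j,L)-\eta^2)_+^2\big]-o(1).
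\]
By (\ref{zflow}), the event $\{x_{j-1}\in\cX_{2\eta}\}$ implies $\{x_j\in\cX_\eta\}$, except with probability $o(1)$. The former event depends only on $w^-$ and on the field in $z\le j-1$, so it is independent of $G(j,L)$. By (c) and the choice of $j_0$, its average probability is at least $c_1/4-o(1)$. By Jensen's inequality,
\[
\IE(G(j,L)-\eta^2)_+^2\ge(T(L)-\eta^2)^2\ge T_0^2 .
\]
The proposition follows.
\end{proof}

Suppose that $T_\ep(\ep^{-q-2\delta})\ge2T_0$ along a sequence $\ep\to0$. Apply Proposition~\ref{loss} with $D=2$, and then Proposition~\ref{mix}. For $2L_1<L\le\ep^{-q-2\delta}$ we obtain
\[
T(L)-T(L+2)\ge\IP(\cM)\cdot4\gamma s_0^2\cdot\Pi(L)\ge c\,\ep^{q+\delta}.
\]
Summing over $L$ in steps of $2$ gives $1\ge c\,\ep^{-\delta}$, which is false for small $\ep$. Since $T_0$ and $\delta$ are arbitrary, part (ii) follows. This completes the proof of Theorem~\ref{thm2}.

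\end{document}
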